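\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}^2}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}

\title{\normalsize\bf UNIFORM RESTRICTION OF TORAL EIGENFUNCTIONS\\ TO SURFACES WITH VANISHING CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgain and Rudnick conjectured that normalised Laplace eigenfunctions on a flat torus have uniformly bounded $L^2$ norm on a fixed real-analytic hypersurface. Apart from rational hyperplanes, the known cases require the curvature to vanish nowhere. In dimension three we prove the bound for every smooth surface whose Gauss curvature $\kappa$ satisfies $\int|\kappa|^{-\gamma}<\infty$ for some $\gamma>1/2$. This settles the problem for generic closed surfaces of every genus, for tori of revolution, and for the triply periodic minimal surfaces of genus three.

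The main ingredients are a bound for lattice points on a sphere inside a thin semialgebraic cone, and a description of the directions in which the Fourier transform of the surface measure decays slowly. The same method lowers the restriction exponent for curves of nonvanishing curvature from $1/3$ to $1/4$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Restriction of Laplace eigenfunctions}
An $L^2$-normalised Laplace eigenfunction of frequency $R$ on a closed manifold has $L^2$ norm $O(R^{1/4})$ on any smooth hypersurface. If the second fundamental form is definite, the bound improves to $O(R^{1/6})$ \cite{bgt,hu}. On flat tori much more is expected.

Let $\T^3=\R^3/\Gamma$ be a flat torus; the standard case is $\Gamma=\Z^3$. Write $\Gamma^*$ for the dual lattice, $e(t)=e^{2\pi it}$, and
\[
\E=\E_R:=\{\mu\in\Gamma^*:|\mu|=R\}.
\]
The eigenfunctions with eigenvalue $4\pi^2R^2$ are the sums
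\begin{equation}\label{u}
u(x)=\sum_{\mu\in\E}a_\mu e(\langle\mu,x\rangle).
\end{equation}
With respect to the probability measure on $\T^3$ we have $\|u\|_2=\|a\|_{\ell^2}$.

Bourgain and Rudnick \cite[Conjecture 1.9]{br} conjectured that, on the standard torus of any dimension, every real-analytic hypersurface $\Sigma$ satisfies
\begin{equation}\label{conj}
\|u\|_{L^2(\Sigma)}\le C_\Sigma\|u\|_2,
\end{equation}
with a constant independent of the eigenvalue. This part of their conjecture has no curvature hypothesis. The question for smooth hypersurfaces is raised in \cite[section 2.2]{bgsz}.

\subsection{Prior work on toral restriction}
For the standard torus the following results are available.
\begin{itemize}
\item Bourgain and Rudnick \cite[Main Theorem]{br} proved \eqref{conj} in dimensions two and three, for real-analytic $\Sigma$ of nowhere zero curvature. For such $\Sigma$ they also proved $\|u\|_{L^2(\Sigma)}\ge c_\Sigma\|u\|_2$ for all large $R$.
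\item Hezari and Rivi\`ere \cite{hr} treated curved hypersurfaces in all dimensions, along a density one subsequence of any eigenbasis.
\item Demeter \cite{dem} proved \eqref{conj} for the paraboloid in dimension four. Gao, Zhang and Zhang \cite[Theorem 1.1]{gzz} then proved it in every dimension, for smooth hypersurfaces of nowhere zero Gauss--Kronecker curvature.
\item Huang and Zhang \cite{hz} proved \eqref{conj} for rational hyperplanes. For arbitrary hyperplanes it holds up to a power of $\log R$ \cite[Theorem 1.2]{gzz}.
\end{itemize}

Nowhere zero curvature is a strong restriction. It makes the Gauss map of a closed surface a covering, so that a connected closed surface in $\T^3$ with this property is a sphere. On a surface of positive genus the curvature must vanish somewhere, and no perturbation can prevent this. For surfaces with parabolic points we are not aware of a proof of \eqref{conj} in the literature, even with a loss of $R^\epsilon$.

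\subsection{Statement of main results}
\begin{defin}\label{adm}
Let $\Sigma$ be a compact subset of a smooth embedded surface $\widetilde\Sigma\subset\T^3$, and let $\kappa$ be the Gauss curvature of $\widetilde\Sigma$. We call $\Sigma$ {\em admissible} if $|\kappa|^{-\gamma}$ is locally integrable on $\widetilde\Sigma$ for some $\gamma>1/2$.
\end{defin}
The cases to keep in mind are closed surfaces, where $\Sigma=\widetilde\Sigma$, and patches with boundary.

\begin{thm}\label{main}
Let $\Sigma$ be an admissible surface in a flat three-dimensional torus. There is a constant $C_\Sigma$ such that every Laplace eigenfunction $u$ satisfies
\[
\|u\|_{L^2(\Sigma)}\le C_\Sigma\|u\|_2.
\]
\end{thm}
The proof is given in section \ref{secred}. The hypothesis is easy to check.

\begin{cor}\label{examples}
The bound \eqref{conj} holds in $\T^3$ in each of the following cases.
\begin{enumerate}
\item The surface $\widetilde\Sigma$ is real-analytic and $|\kappa|^{-1/2}$ is locally integrable.
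\item Every zero of $\kappa$ is a regular point or a nondegenerate critical point of $\kappa$.
\end{enumerate}
In particular it holds for an open and dense set of smooth closed embedded surfaces. It also holds for round tori of revolution, and for closed embedded minimal surfaces of genus three, such as the Schwarz P and D surfaces and the gyroid.
\end{cor}
\begin{proof}
In the first case, resolution of singularities makes $\kappa$ and the Jacobian locally monomial. So the set of exponents $\gamma$ for which $|\kappa|^{-\gamma}$ is integrable near a given point is open, and $\Sigma$ is admissible. In the second case $\kappa$ is, in suitable coordinates near a zero, either $x$ or $\pm x^2\pm y^2$. Any $\gamma<1$ will then do.

By Thom's transversality theorem, $0$ is a regular value of $\kappa$ for an open and dense set of embeddings. It is also a regular value on a round torus of revolution. On a minimal surface of genus three the Gauss map is a holomorphic map of degree two \cite{meeks}. Its branch points are therefore simple, and these are nondegenerate maxima of $\kappa$.
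\end{proof}

An admissible surface with non-empty interior contains a patch on which $\kappa\ne0$. Applying the lower bound of \cite{br} to this patch gives the exact order of the restricted norm.
\begin{cor}
Let $\Sigma\subset\R^3/\Z^3$ be an admissible real-analytic surface with non-empty interior. Then $\|u\|_{L^2(\Sigma)}\asymp_\Sigma\|u\|_2$ for all eigenfunctions of sufficiently large eigenvalue.
\end{cor}

Our method also applies to curves $\mathcal C\subset\T^3$, where Huang and Zhang \cite{hz} conjectured the bound $O(R^\epsilon)$. For curves of nowhere zero curvature, Zhang and Zhu \cite[Theorem 6.2]{zz} obtained $O(R^{1/3+\epsilon})$ if $\mathcal C$ is real-analytic or has nowhere zero torsion, and $O(R^{1/4+\epsilon})$ if $\mathcal C$ is planar. We obtain the smaller exponent with none of these extra assumptions.
\begin{thm}\label{curves}
Let $\mathcal C\subset\T^3$ be a smooth compact curve of nowhere zero curvature. Then, for $R\ge1$ and every $\epsilon>0$,
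\[
\|u\|_{L^2(\mathcal C)}\ll_{\mathcal C,\epsilon} R^{1/4+\epsilon}\|u\|_2.
\]
\end{thm}
This is proved in section \ref{seccurves}.

\subsection{Outline of the proofs and plan of the paper}\label{secout}
By compactness, Theorem \ref{main} is a local statement. Fix a point of $\Sigma$. Translations change only the arguments of the $a_\mu$, so we may take this point as the origin. In suitable orthonormal coordinates the surface is then
\[
X(z)=(z,\varphi(z)),\qquad z=(x,y)\in U_0,\qquad \varphi(0)=0,\quad\nabla\varphi(0)=0,
\]
where $U_0$ is a small disc on which $|\nabla\varphi|\le1$. We may assume $1/2<\gamma\le2/3$. By Chebyshev's inequality,
\begin{equation}\label{sub}
|\{z\in U_0:|\det\Hess\varphi(z)|\le t\}|\ll t^\gamma\qquad(t>0).
\end{equation}

For $w\in C_c^\infty(U_0)$ put
\[
I_w(h):=\int w(z)\,e(\langle h,X(z)\rangle)\,dz.
\]
If $w\ge0$ and $b$ is supported in a set $\mathcal P\subset\E$, then expanding the square and applying Schur's test gives
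\begin{equation}\label{schur}
\int w\,\Big|\sum_{\mu}b_\mu e(\langle\mu,X\rangle)\Big|^2dz\le\|b\|^2\max_{\mu\in\mathcal P}\sum_{\nu\in\mathcal P}|I_w(\nu-\mu)|.
\end{equation}
Our main estimate controls the off-diagonal terms up to a distance slightly larger than $R^{2/3}$.

\begin{prop}[Off-diagonal estimate]\label{key}
There are $\delta\in(0,1)$, an integer $N\ge1$ and a neighbourhood $U\subset U_0$ of the origin with the following property. For all $w\in C_c^\infty(U)$, $\mu\in\E$ and $1\le K\le R^{2/3+\delta}$,
\[
\sum_{\substack{\nu\in\E\\K\le|\nu-\mu|\le2K}}|I_w(\nu-\mu)|\ll\|w\|_{C^N}K^{-\delta}.
\]
\end{prop}

In section \ref{secred} we deduce Theorem \ref{main} from this, by sorting the frequencies according to the angle at which they meet $\Sigma$. The idea of this decomposition, and the resulting almost orthogonality of frequency caps, are taken from \cite{dem,gzz}.

When $\kappa\neq0$ one has $I_w(h)\ll|h|^{-1}$. In our setting $I_w(h)$ can be as large as $|h|^{-1/2}$, as happens for a torus of revolution. We must show that few differences $\nu-\mu$ point in a direction of slow decay. Section \ref{seclp} bounds the number of differences with direction in a semialgebraic set, in terms of the area and the diameter of that set. Section \ref{secft} estimates these two quantities for the sets of slow decay, and proves Proposition \ref{key}. Section \ref{seccurves} treats curves. Four elementary lemmas are proved in appendix \ref{app}.

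We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ if $A\ll B\ll A$. Implied constants may depend on the torus, on the surface or curve, and on $\epsilon$. We use $|\cdot|$ also for length and area.

\subsection{Future directions}
We do not prove the full conjecture of Bourgain and Rudnick in dimension three. Theorem \ref{main} says nothing about planes, cylinders or cones, and the graph of $x^4+y^2$ just fails to be admissible. The threshold $\gamma=1/2$ appears in two separate terms in the proof of Proposition \ref{key}, and lowering it by this method seems to need a better lattice point bound. Hypersurfaces with parabolic points in higher dimensions are another natural problem.

\section{Reduction to frequency caps: proof of Theorem \ref{main}}\label{secred}
\subsection{Decomposition by the angle of incidence}
Let $n(z)$ be the unit normal at $X(z)$. The next lemma is proved in appendix \ref{app}.
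\begin{lemma}\label{glance}
If the neighbourhood $U$ of the origin is small enough, then
\[
|\{z\in U:|\langle\omega,n(z)\rangle|\le\beta\}|\ll\beta^{1/4}
\]
for all $\beta>0$, uniformly in unit vectors $\omega$.
\end{lemma}

Take $U$ such that Proposition \ref{key} and Lemma \ref{glance} both hold, and fix a real $\chi\in C_c^\infty(U)$ equal to $1$ near the origin. We must show that
\begin{equation}\label{goal}
\|\chi\cdot(u\circ X)\|_{L^2(\R^2)}\ll\|a\|.
\end{equation}
For bounded $R$ this follows from the Cauchy--Schwarz inequality, so let $R$ be large. Put
\[
g(z,\mu):=\langle\mu,n(z)\rangle/R,
\]
and let $\theta_0$ be the power of $2$ with $R^{-1/3}\le\theta_0<2R^{-1/3}$.

Choose a smooth even function $\psi_0$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Write $\psi_0(s/2)-\psi_0(s)=\psi_+(s)+\psi_-(s)$, with $\psi_\pm$ supported in $\pm[1/2,2]$. For $|g|\le1$,
\[
1=\psi_0(g/\theta_0)+\sum_{\theta_0\le\theta\le1}\big(\psi_+(g/\theta)+\psi_-(g/\theta)\big),
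\]
where $\theta$ runs over powers of $2$. To each term $\psi(g/\theta)$ on the right we attach the operator
\[
Ta(z):=\chi(z)\sum_{\mu\in\E}a_\mu\,\psi\big(g(z,\mu)/\theta\big)\,e(\langle\mu,X(z)\rangle).
\]
These operators add up to $a\mapsto\chi\cdot(u\circ X)$. With $\delta$ and $N$ as in Proposition \ref{key}, set
\[
c:=\frac{\delta}{2N+2},\qquad\alpha:=\frac{c}{80},\qquad H:=\theta^{-2-\alpha}.
\]
Note that $H\ll R^{2/3+\alpha/3}$.

\begin{lemma}\label{far}
If $\mu,\nu\in\E$ and $h=\mu-\nu$ has $|h|\ge H$, then
\[
\int\chi(z)^2\,\psi\Big(\frac{g(z,\mu)}{\theta}\Big)\psi\Big(\frac{g(z,\nu)}{\theta}\Big)e(\langle h,X(z)\rangle)\,dz\ll|h|^{-10}.
\]
\end{lemma}
\begin{lemma}\label{near}
If $a$ is supported in a cube of side $H$, then $\|Ta\|^2\ll\theta^{c/10}\|a\|^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} assuming Lemmas \ref{far} and \ref{near}]
Tile $\R^3$ by cubes $Q$ of side $H$, and write $a=\sum a_Q$ accordingly. By Lemma \ref{far} and Schur's test, the pairs of cubes that do not touch contribute $O(H^{-7}\|a\|^2)$ to $\|Ta\|^2$. The other pairs contribute $O(\sum_Q\|Ta_Q\|^2)$. Lemma \ref{near} now gives $\|T\|\ll\theta^{c/20}$. Summing over dyadic $\theta$ proves \eqref{goal}.
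\end{proof}

\subsection{Proof of Lemma \ref{far}}
Fix $z$ in the support of the integrand. Let the subscript $\parallel$ denote projection to the tangent plane at $X(z)$. We claim that
\begin{equation}\label{tang}
|h_\parallel|\gg\theta|h|.
\end{equation}
If $\psi=\psi_0$, then $|\langle h,n\rangle|\le2R\theta_0\ll\theta_0^{-2}$. For large $R$ this is at most $|h|/2$, and \eqref{tang} follows. If $\psi=\psi_\pm$, then $|\langle\mu+\nu,n\rangle|\ge\theta R$. Since $\langle h,\mu+\nu\rangle=0$,
\[
\theta R\,|\langle h,n\rangle|\le|\langle h_\parallel,(\mu+\nu)_\parallel\rangle|\le2R|h_\parallel|,
\]
which again gives \eqref{tang}.

The phase $\langle h,X\rangle$ therefore has gradient $\gg\theta|h|$, and all its derivatives are $O(|h|)$. The derivatives of order $j$ of the amplitude are $O(\theta^{-j})$. Each integration by parts thus gains a factor $(\theta^2|h|)^{-1}$. As $|h|\ge H$, we have $\theta^2|h|\ge|h|^{\alpha/(2+\alpha)}$, and a bounded number of integrations suffices. \qed

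\subsection{Proof of Lemma \ref{near} assuming Proposition \ref{key}}
Let $Q$ be the cube, and fix $\mu_0\in\E\cap Q$. We first separate the variables in the cutoff. Write $\mu=\mu_0+H\xi$, so that $\xi$ lies in a fixed box and
\[
\frac{g(z,\mu)}{\theta}=\frac{g(z,\mu_0)}{\theta}+\frac{H}{R\theta}\langle\xi,n(z)\rangle,\qquad\frac{H}{R\theta}\le\theta^{-\alpha}.
\]
Multiply $\psi(g/\theta)$ by a fixed smooth cutoff in $\xi$, and expand it in a Fourier series on a larger box. The coefficient with index $k\in\Z^3$ is $O(\theta^{-4\alpha}(1+|k|)^{-4})$, uniformly in $z$. On the support of $\chi$ it vanishes outside
\[
\Omega:=\{z\in\operatorname{supp}\chi:|g(z,\mu_0)|\le C\theta^{1-\alpha}\}
\]
for a suitable constant $C$. The characters in $\xi$ change only the arguments of the $a_\mu$. Hence
\begin{equation}\label{sep}
\|Ta\|^2\ll\theta^{-8\alpha}\sup_{|b_\mu|=|a_\mu|}\int_\Omega\Big|\sum_{\mu}b_\mu e(\langle\mu,X\rangle)\Big|^2dz.
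\end{equation}

Let $\beta:=\theta^c$, so that $\beta\ge\theta^{1-\alpha}$. We majorise $1_\Omega$ by a non-negative $w\in C_c^\infty(U)$, the product of a fixed cutoff and a fixed bump function of $g(z,\mu_0)/\beta$. By construction and Lemma \ref{glance},
\[
\|w\|_{C^N}\ll\beta^{-N},\qquad\int w\ll\beta^{1/4}.
\]
Apply \eqref{schur} with $\mathcal P=\E\cap Q$, and split the sum over $\nu$ at distance $K_0:=\theta^{-1/2}\le R^{1/6}$ from $\mu$.

By the cap bound \eqref{cap} below, only $O(K_0^\epsilon)$ points lie within distance $K_0$ of $\mu$. For small $\epsilon$ they contribute $\ll K_0^\epsilon\beta^{1/4}\ll\beta^{1/5}$. The remaining points lie in dyadic shells with $K_0\le K\ll H$. Proposition \ref{key} applies to these shells, and their total contribution is $\ll\beta^{-N}K_0^{-\delta}=\beta$.

The right side of \eqref{sep} is therefore $\ll\theta^{c/5-8\alpha}\|a\|^2=\theta^{c/10}\|a\|^2$. \qed

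\section{Lattice points on spheres}\label{seclp}
\subsection{Background}
Throughout this section $K\ge1$. We need the following standard bound, with a loss that depends on $K$ and not on $R$. A proof is included in appendix \ref{app}.
\begin{lemma}\label{circle}
A coplanar subset of $\E$ of diameter $O(K)$ has $O(K^\epsilon)$ elements.
\end{lemma}

Slicing by lattice planes goes back to Jarn\'ik \cite{jarnik}. It is used for restriction problems in \cite{br,hz,zz}, and the next lemma is a form of the slicing bound in \cite[section 3]{zz}.
\begin{lemma}\label{box}
Let $\mathcal P\subset\E$ have diameter $O(K)$ and lie in a parallelepiped of volume $V$. Then $\#\mathcal P\ll K^\epsilon(1+V^{1/3})$.
\end{lemma}
\begin{proof}
Let $v_1,v_2,v_3$ be the edges. The body $\{k:|\langle k,v_j\rangle|\le CV^{1/3},\ j=1,2,3\}$ has volume $8C^3$. For large $C$, Minkowski's theorem provides a non-zero $k\in\Gamma$ in it. The integer $\langle k,\nu\rangle$ takes $O(1+V^{1/3})$ values for $\nu\in\mathcal P$. Apply Lemma \ref{circle} for each value.
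\end{proof}

The sphere of radius $R$ is covered by the six pieces $\pm\nu_j\ge R/2$. Each is the graph, over a disc in a coordinate plane, of a function with second derivatives $O(1/R)$. By Taylor's theorem, the part of one graph above a rectangle with sides $A$ and $B\ll A$ lies in a parallelepiped of volume
\begin{equation}\label{vol}
O(A^3B/R).
\end{equation}
In particular, for $\mu\in\E$,
\begin{equation}\label{cap}
\#\{\nu\in\E:|\nu-\mu|\le2K\}\ll K^\epsilon\big(1+K^{4/3}R^{-1/3}\big).
\end{equation}

\subsection{Lattice points in thin cones}
\begin{defin}
A set is {\em tame} if it is semialgebraic and can be defined using $O(1)$ polynomials of degree $O(1)$. The coefficients are arbitrary real numbers. As usual, the bounds may depend on $\epsilon$.
\end{defin}

We recall some standard facts \cite{bcr}. By the Tarski--Seidenberg theorem, a set defined from tame sets by a formula of bounded length is tame. A tame subset of $\R$ is a union of $O(1)$ intervals and points. The boundary of a tame set $\mathcal Z\subset\R^2$ lies in an algebraic curve of bounded degree, which is a union of $O(1)$ points and monotone arcs.

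Now let a rectangle containing $\mathcal Z$ be divided into $M\times M$ congruent cells. Each monotone arc meets $O(M)$ cells, and a cell that meets $\mathcal Z$ but not its boundary lies inside $\mathcal Z$. So if $\mathcal Z$ fills a proportion $\beta$ of the rectangle, the number of cells that it meets is
\begin{equation}\label{cells}
O(M+\beta M^2).
\end{equation}

\begin{prop}\label{cone}
Let $D$ be a tame subset of the unit sphere $\Sp$, of diameter at most $s$. For $\mu\in\E$,
\[
\#\Big\{\nu\in\E:0<|\nu-\mu|\le2K,\ \frac{\nu-\mu}{|\nu-\mu|}\in D\Big\}
\ll K^\epsilon\Big(1+K|D|^{1/3}+K\Big(\frac sR\Big)^{1/4}\Big).
\]
\end{prop}
\begin{proof}
We may assume $0<s\le2$. Let $Y$ be the set of all points $\nu$ of the sphere of radius $R$ that satisfy the two conditions.

A ray from $\mu$ meets the sphere in at most one further point $\nu$. The angle between the ray and the normal at $\nu$ has cosine $|\nu-\mu|/(2R)$. So the area element at $\nu$ is $2R|\nu-\mu|$ times the element of solid angle seen from $\mu$. Consequently
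\[
|Y|\le4RK|D|.
\]
Also, $Y$ lies within distance $O(sK)$ of a segment of length $2K$.

We treat each of the six graphs separately. Let $\mathcal Z$ be the projection of the corresponding part of $Y$ to the coordinate plane. It is tame, and it lies in a rectangle with sides $\asymp K$ and $\asymp sK$. Let $\beta\le1$ be the proportion of the rectangle that it fills, and put $V:=sK^4/R$. Then
\begin{equation}\label{betaV}
\beta V\ll\frac{RK|D|}{sK^2}\cdot\frac{sK^4}{R}=K^3|D|.
\end{equation}

If $V\le1$, the count is $O(K^\epsilon)$ by \eqref{vol} and Lemma \ref{box}. Otherwise divide the rectangle into $M\times M$ cells, where
\[
M:=\lfloor\min(V^{1/4},\beta^{-1})\rfloor\ge1.
\]
By \eqref{cells}, $\mathcal Z$ meets $O(M)$ cells. By \eqref{vol}, the graph above a cell lies in a parallelepiped of volume $O(V/M^4)$, and $V/M^4\ge1$. Lemma \ref{box} bounds the total count by
\[
\ll K^\epsilon M(V/M^4)^{1/3}=K^\epsilon(V/M)^{1/3}\ll K^\epsilon\big(V^{1/4}+(\beta V)^{1/3}\big).
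\]
It remains to insert \eqref{betaV}.
\end{proof}

\section{Directions of slow decay: proof of Proposition \ref{key}}\label{secft}
\subsection{Statement of estimates}
\begin{prop}\label{ft}
There is a neighbourhood $U$ of the origin such that the following holds for every $\epsilon>0$, with some $N=N(\epsilon)$. For each $K\ge1$ there is a family of $O(K^\epsilon)$ pairs $(v,D)$, with $D\subset\Sp$ tame, such that
\begin{equation}\label{major}
|I_w(h)|\ll K^\epsilon\|w\|_{C^N}\sum_{(v,D)}v\,1_D(h/|h|)
\end{equation}
for all $w\in C_c^\infty(U)$ and $K\le|h|\le2K$. Writing $t:=(Kv)^{-2}$, each pair satisfies
\begin{equation}\label{pair}
0<v\ll K^{-1/2},\qquad|D|\ll t^{1+\gamma},\qquad\diam D\ll\frac{t^\gamma}{K^{1/2}v}.
\end{equation}
\end{prop}
The area bound is related to the $L^{4+\epsilon}$ estimate of Erd\H{o}s and Salmhofer \cite{es}, who studied surfaces with nondegenerate parabolic curves. Before proving Proposition \ref{ft}, we show how it is used.

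\begin{proof}[Proof of Proposition \ref{key} assuming Proposition \ref{ft}]
Put $\eta:=(2\gamma-1)/4$ and $\delta:=\eta/10$, so that $0<\eta\le1/12$. The condition $1\le K\le R^{2/3+\delta}$ implies
\begin{equation}\label{range}
R\ge K^{3/2-\eta}.
\end{equation}
Fix a pair $(v,D)$, and let $\mathcal N$ be the number of points counted in Proposition \ref{cone}. We claim that
\begin{equation}\label{claim}
v\mathcal N\ll K^{-\eta/9+\epsilon}.
\end{equation}

If $t\ge K^{-1/6}$, then $v\le K^{-11/12}$. In this case \eqref{cap} and \eqref{range} give
\[
v\mathcal N\ll K^{-11/12+5/6+\eta/3+\epsilon}\le K^{-1/18+\epsilon}.
\]

If $t<K^{-1/6}$, we use Proposition \ref{cone} with $s\asymp t^\gamma/(K^{1/2}v)$, and bound its three terms in turn. The first contributes $v\ll K^{-1/2}$. For the second,
\[
vK|D|^{1/3}\ll t^{-1/2+(1+\gamma)/3}=t^{2\eta/3}\le K^{-\eta/9}.
\]
The fourth power of the third is
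\[
\frac{v^4K^4s}{R}\ll\frac{v^{3-2\gamma}K^{7/2-2\gamma}}{R}\ll\frac{K^{2-\gamma}}{R}\le K^{1/2-\gamma+\eta}=K^{-\eta}.
\]
This proves \eqref{claim}. By \eqref{major}, the sum in Proposition \ref{key} is $\ll\|w\|_{C^N}K^{-\eta/9+3\epsilon}$. We take $\epsilon=\eta/270$.
\end{proof}

\subsection{Points where the Hessian is non-zero}
We use the following form of the first derivative test, proved in appendix \ref{app}. Controlling an oscillatory integral through semialgebraic sets on which the phase is nearly stationary is in the spirit of Basu, Guo, Zhang and Zorin-Kranich \cite{bgzz}.

\begin{lemma}\label{oned}
Let $P$ be a real polynomial of degree $O(1)$ on an interval $I$ of length at most $1$, and let $\Lambda\ge1$. Call $P$ {\em $r$-flat} if $|P'|\le1/(\Lambda r)$ on some subinterval of length $r$. On such a subinterval,
\begin{equation}\label{markov}
|P^{(j)}|\ll\frac{1}{\Lambda r^j}\qquad(j\ge1).
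\end{equation}
Moreover, for real $\lambda$ with $|\lambda|\asymp\Lambda$,
\[
\Big|\int_Ib(x)e(\lambda P(x))\,dx\Big|\ll\|b\|_{C^1}\Big(\Lambda^{-1/2}+\sum_rr\Big),
\]
where the sum is over those $r=2^j\Lambda^{-1/2}$, $j\ge0$, for which $P$ is $r$-flat.
\end{lemma}

\begin{lemma}\label{rankone}
Let $F_0$ be a smooth function near $Z_0\in\R^2$ whose Hessian at $Z_0$ is not the zero matrix. There are arbitrarily small neighbourhoods $W\subset W'$ of $Z_0$ with the following property. Let $F$ range over a bounded subset of $C^\infty(\overline{W'})$ that is sufficiently $C^2$-close to $F_0$. Fix $C_0,\epsilon>0$, and let $1\le\Lambda\le K$.

Then there are $O(K^{3\epsilon})$ pairs $(r,D')$, with $\Lambda^{-1/2}\le r\le1$ and $D'\subset\R^2$ tame, such that
\begin{equation}\label{r1a}
\Big|\int w(Z)\,e\big(\lambda(F(Z)-\langle\xi,Z\rangle)\big)dZ\Big|\ll K^\epsilon\|w\|_{C^4}\Lambda^{-1/2}\sum_{(r,D')}r\,1_{D'}(\xi)
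\end{equation}
whenever $w\in C_c^\infty(W)$, $|\lambda|\asymp\Lambda$ and $|\xi|\le C_0$. Each pair satisfies
\begin{equation}\label{r1b}
|D'|\ll\tau m,\qquad\diam D'\ll\tau+m/r,
\end{equation}
where, for a large constant $C$,
\[
\tau:=\frac1{\Lambda r^2},\qquad m:=|\{Z\in W':|\det\Hess F(Z)|\le C\tau\}|.
\]
\end{lemma}

\begin{proof}
We may assume $\|w\|_{C^4}\le1$. We include the pair with $r=\Lambda^{-1/2}$ and $D'=\{|\xi|\le C_0\}$. It has $\tau=1$ and $m=|W'|$, so it satisfies \eqref{r1b}. It accounts for all error terms of size $O(K^\epsilon\Lambda^{-1})$.

\underline{First step: stationary phase in one variable.} Write $Z=(x,y)$ and $\xi=(q,p)$. After a rotation, we can take for $W'$ a square centred at $Z_0$ on which $|F_{yy}|\gg1$. The map $(x,y)\mapsto(x,F_y)$ is then a diffeomorphism on $W'$ with Jacobian $\asymp1$ in absolute value. Its image contains a fixed rectangle $I\times J$. We choose $W$ so small that it is mapped into the middle half of this rectangle.

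If $p\notin J$, then $|F_y-p|\gg1$ on $W$, and the integral is $O(\Lambda^{-1})$. For $(x,p)\in I\times J$, let $y(x,p)$ solve $F_y=p$, and put
\[
\Psi(x,p):=F(x,y(x,p))-p\,y(x,p).
\]
The derivatives of $\Psi$ are bounded, and
\begin{equation}\label{legendre}
\Psi_{xx}(x,p)=\frac{\det\Hess F}{F_{yy}}\big(x,y(x,p)\big).
\end{equation}
For $p\in J$, stationary phase in $y$ \cite[section 7.7]{hor} shows that the integral in \eqref{r1a} equals
\begin{equation}\label{sp}
|\lambda|^{-1/2}\int_Ib(x,p)\,e\big(\lambda(\Psi(x,p)-qx)\big)dx+O(\Lambda^{-1}),
\end{equation}
where $b$ has bounded $C^1$ norm.

\underline{Second step: polynomial approximation.} Divide $I\times J$ into $O(K^{2\epsilon})$ rectangles $I_1\times J_1$ with sides at most $K^{-\epsilon}$. On each of them, a Taylor polynomial $P$ of degree $O(1/\epsilon)$ approximates $\Psi$ to within $O(K^{-2})$ in $C^3$. Replacing $\Psi$ by $P$ changes \eqref{sp} by $O(K^{-1})$.

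For $r=2^j\Lambda^{-1/2}\le1$ define the tame set
\[
D_r:=\{(q,p)\in\R\times J_1:\ x\mapsto P(x,p)-qx\text{ is $r$-flat on }I_1\}.
\]
Lemma \ref{oned} gives \eqref{r1a} with the pairs $(r,D_r)$. It remains to bound the area of $D_r$, and to split $D_r$ into $O(1)$ tame pieces of the required diameter.

\underline{Third step: the area.} Let
\[
S:=\{(x,p)\in I_1\times J_1:|P_{xx}(x,p)|\le C_1\tau\},
\]
with $C_1$ a large constant. Since $\tau\ge1/K$, we have $|\Psi_{xx}|\ll\tau$ on $S$. So $|S|\ll m$ by \eqref{legendre}. If $(q,p)\in D_r$, then by \eqref{markov}
\begin{equation}\label{fibre}
|\{x:(x,p)\in S,\ |P_x(x,p)-q|\le\tau r\}|\ge r.
\end{equation}
Integrating over $(q,p)\in D_r$ and using Fubini's theorem gives $r|D_r|\le2\tau r|S|$. Hence $|D_r|\ll\tau m$.

\underline{Fourth step: the diameter.} By \eqref{fibre}, the projection of $D_r$ to the $p$-axis has length at most $|S|/r\ll m/r$. Being tame, it consists of $O(1)$ intervals or points. Let $J_2$ be one of these, and fix $p_0\in J_2$.

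Suppose that $(q,p)\in D_r$ and $p\in J_2$. The derivatives $P_{xp}$ and $P_{xxp}$ are bounded, so \eqref{fibre} provides $x\in I_1$ with
\[
|P_{xx}(x,p_0)|\ll\tau+m/r,\qquad|P_x(x,p_0)-q|\ll\tau+m/r.
\]
The first inequality confines $x$ to $O(1)$ intervals, on each of which $P_x(\cdot,p_0)$ varies by $O(\tau+m/r)$. The second then confines $q$ to $O(1)$ intervals of length $O(\tau+m/r)$. Thus $D_r$ is covered by $O(1)$ squares of side $O(\tau+m/r)$. We take the sets $D'$ to be the intersections of $D_r$ with these squares.
\end{proof}

\subsection{Flat points}
A point where the whole Hessian vanishes is handled by rescaling. For weights $a,b>0$ write
\[
A_\rho(x,y):=(\rho^ax,\rho^by),\qquad\varphi_\rho:=\rho^{-1}\varphi\circ A_\rho,\qquad\ell:=a+b.
\]
Then $\det A_\rho=\rho^\ell$, and
\begin{equation}\label{scaledet}
(\det\Hess\varphi)\circ A_\rho=\rho^{2-2\ell}\det\Hess\varphi_\rho.
\end{equation}
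The following lemma, proved in appendix \ref{app}, uses only the first steps of Arnold's classification of singularities.

\begin{lemma}\label{weights}
Suppose that $\Hess\varphi(0)=0$ and that \eqref{sub} holds. There are weights $a,b\le1/3$, with $\ell>1/2$, such that $\varphi_\rho$ converges in $C^\infty_{\rm loc}(\R^2)$ as $\rho\to0$ to a polynomial $\varphi_0$ whose Hessian matrix vanishes only at the origin.
\end{lemma}

\subsection{Proof of Proposition \ref{ft}}
We allow bounded multiples of $\epsilon$ in the exponents, and rename $\epsilon$ at the end. We assume $\epsilon$ small and $\|w\|_{C^N}\le1$.

The pair $(K^{-1},\Sp)$ satisfies \eqref{pair}, and we include it. It accounts for all terms of size $O(K^{-1+\epsilon})$. In particular we may take $K$ large. We may also assume $|h_3|\ge|h|/2$, since otherwise the phase has gradient $\gg K$. Then
\[
\langle h,X(z)\rangle=h_3\big(\varphi(z)-\langle\xi,z\rangle\big),\qquad\xi:=-(h_1,h_2)/h_3,\qquad|\xi|\le2.
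\]
For each sign of $h_3$, the map $\xi\mapsto h/|h|$ is semialgebraic and bi-Lipschitz on $|\xi|\le2$. So it suffices to construct the sets $D$ in the $\xi$-plane.

\underline{First case: $\Hess\varphi(0)\ne0$.} Apply Lemma \ref{rankone} with $F=\varphi$, $\Lambda=K$ and $U=W$. Take $v=K^{-1/2}r$ and $D=D'$. Then $t=\tau\le1$, and $m\ll t^\gamma$ by \eqref{sub}. So \eqref{pair} follows from \eqref{r1b}.

\underline{Second case: $\Hess\varphi(0)=0$.} Take the weights of Lemma \ref{weights}. Fix $\zeta\in C_c^\infty(\R^2)$ equal to $1$ near the origin. The function $\zeta_1:=\zeta-\zeta\circ A_2$ is supported away from the origin. Cover its support by finitely many of the neighbourhoods $W$ that Lemma \ref{rankone} gives for $F_0=\varphi_0$.

Fix a power of two $\rho_0<1$ so small that the lemma applies to $F=\varphi_\rho$, and $A_\rho W'\subset U_0$, for all $\rho\le\rho_0$. Let $\rho_*$ be a power of two with $K^{\epsilon-1}\le\rho_*<2K^{\epsilon-1}$. On a fixed neighbourhood $U$ of the origin,
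\[
1=\zeta(A_{\rho_*}^{-1}z)+\sum_{\rho_*<\rho\le\rho_0}\zeta_1(A_\rho^{-1}z),
\]
where the sum has $O(\log K)$ dyadic terms.

Insert this identity into $I_w(h)$, and substitute $z=A_\rho Z$ in the term with index $\rho\in[\rho_*,\rho_0]$. That term becomes
\begin{equation}\label{piece}
\rho^\ell\int w_\rho(Z)\,e\big(\rho h_3(\varphi_\rho(Z)-\langle\xi',Z\rangle)\big)dZ,\qquad\xi=(\rho^{1-a}\xi_1',\rho^{1-b}\xi_2').
\end{equation}
Here $w_\rho$ has bounded support and bounded $C^N$ norm. Put $\Lambda:=K\rho$, so that $K^\epsilon\le\Lambda\le K$. If $|\xi'|$ exceeds a large constant $C_0$, integration by parts bounds \eqref{piece} by $O(\Lambda^{-N})$. This is $O(K^{-1})$ when $N\ge1/\epsilon$. It remains to treat $|\xi'|\le C_0$.

For $\rho>\rho_*$ we apply Lemma \ref{rankone}, after a fixed partition of unity. For $\rho=\rho_*$ we have $\Lambda\asymp K^\epsilon$, and the trivial bound already has the form \eqref{r1a}, with the single pair $r=\Lambda^{-1/2}$, $D'=\{|\xi'|\le C_0\}$. This pair satisfies \eqref{r1b}, with $W'$ the unit square. In both cases \eqref{piece} is $\ll K^\epsilon\sum v\,1_D(\xi)$, where
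\[
v:=\rho^\ell\Lambda^{-1/2}r=K^{-1/2}\rho^{\ell-1/2}r
\]
and $D$ is the image of $D'$ under $\xi'\mapsto\xi$.

We now check \eqref{pair}. Since $\ell>1/2$, we have $v\le K^{-1/2}$. Also $t=(Kv)^{-2}=\rho^{2-2\ell}\tau$, so that $\rho\tau\le t\le1$. By \eqref{scaledet} and \eqref{sub},
\[
m\ll\rho^{-\ell}t^\gamma.
\]
Therefore
\[
|D|=\rho^{2-\ell}|D'|\ll\rho^{2-2\ell}\tau\,t^\gamma=t^{1+\gamma}.
\]
As $a,b\le1/3$, we have $\diam D\ll\rho^{2/3}(\tau+m/r)$. Using $\tau\le1$ and $\gamma\le2/3$, we bound the two terms by
\[
\rho^{2/3}\tau\le(\rho\tau)^{2/3}\le t^\gamma\le\frac{t^\gamma}{K^{1/2}v},\qquad
\frac{\rho^{2/3}m}{r}\ll\frac{\rho^{1/2-\ell}t^\gamma}{r}=\frac{t^\gamma}{K^{1/2}v}.
\]
This proves Proposition \ref{ft}, and with it Proposition \ref{key} and Theorem \ref{main}. \qed

\section{Restriction to curves: proof of Theorem \ref{curves}}\label{seccurves}
Let $J(h):=\int_{\mathcal C}e(\langle h,\sigma\rangle)\,d\sigma$, the integral being taken with respect to arc length. By Schur's test, as in \eqref{schur}, it suffices to show for $\mu\in\E$ and $1\le K\le2R$ that
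\begin{equation}\label{curvegoal}
\sum_{K\le|\nu-\mu|\le2K}|J(\nu-\mu)|\ll K^{1/2+3\epsilon}.
\end{equation}
We may assume $K$ large. Cut $\mathcal C$ into $O(K^\epsilon)$ arcs of length at most $K^{-\epsilon}$. On each arc, replace the arc-length parametrisation by a Taylor polynomial $P:I\to\R^3$ of degree $O(1/\epsilon)$, with error $O(K^{-2})$ in $C^3$. This changes $J(h)$ by $O(K^{-1})$, and we have $|P'\times P''|\gg1$.

Let $D_r$ be the tame set of $\omega\in\Sp$ for which $\langle\omega,P\rangle$ is $r$-flat, with $\Lambda=K$. By Lemma \ref{oned}, the integral over one arc is
\[
\ll K^{-1/2}+\sum_{r}r\,1_{D_r}(h/|h|),
\]
where $r$ takes $O(\log K)$ values in $[K^{-1/2},1]$. By \eqref{cap}, the first term contributes $O(K^{1/2+\epsilon})$ to the sum over $\nu$.

Put $\tau:=1/(Kr^2)$. If $\omega\in D_r$, then \eqref{markov} shows that, on an interval of length $r$,
\begin{equation}\label{three}
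|\langle\omega,P'\rangle|\le\tau r,\qquad|\langle\omega,P''\rangle|\ll\tau,\qquad|\langle\omega,P'''\rangle|\ll\tau/r.
\end{equation}
For a given point of $I$, the first two conditions confine $\omega$ to a set of area $O(\tau^2r)$. Hence $|D_r|\ll\tau^2$ by Fubini's theorem.

The same two conditions give $\omega=\pm B+O(\tau)$, where $B$ is the unit binormal of $P$. The third condition then gives $|\langle B,P'''\rangle|\ll\tau/r$. This last inequality defines $O(1)$ subintervals of $I$, and on them $|B'|\ll\tau/r$ by the Frenet formulas. So $D_r$ splits into $O(1)$ tame sets of diameter $O(1/(Kr^3))$.

By Proposition \ref{cone}, the contribution of $D_r$ to the sum over $\nu$ is
\[
\ll K^\epsilon r\Big(1+K\tau^{2/3}+\frac{K}{(Kr^3R)^{1/4}}\Big)
=K^\epsilon\Big(r+\frac{K^{1/3}}{r^{1/3}}+\frac{r^{1/4}K^{3/4}}{R^{1/4}}\Big)\ll K^{1/2+\epsilon}.
\]
Summing over $r$ and over the arcs gives \eqref{curvegoal}. \qed

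\appendix
\section{Proofs of auxiliary results}\label{app}

\begin{proof}[Proof of Lemma \ref{glance}]
Write $\omega=(\omega',\omega_3)$. Up to a factor of absolute value $\asymp1$, the function $\langle\omega,n\rangle$ equals $G_\omega:=\omega_3-\langle\omega',\nabla\varphi\rangle$.

Suppose that all derivatives of $G_\omega$ of order at most $4$ vanish at the origin. Then $\omega_3=0$ and $|\omega'|=1$, and
\[
(\Hess\varphi)\,\omega'=-\nabla G_\omega=O(|z|^4).
\]
So $\det\Hess\varphi=O(|z|^4)$, and the set in \eqref{sub} has area $\gg t^{1/2}$ for small $t$. This contradicts $\gamma>1/2$.

By compactness of $\Sp$, there is therefore a disc $U$ with the following property. For each $\omega$, there are a unit vector $k\in\R^2$ and $0\le j\le4$ such that $|\partial_k^jG_\omega|\gg1$ throughout $U$. If $j=0$, the set in the lemma is empty for small $\beta$. If $j\ge1$, van der Corput's sublevel estimate shows that it meets each line parallel to $k$ in length $O(\beta^{1/j})$. The lemma follows.
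\end{proof}

\begin{proof}[Proof of Lemma \ref{circle}]
Move one of the points to the origin, and use a basis of $\Gamma^*$ as coordinates. One of the three coordinate projections is injective on the plane in question. We obtain points of $\Z^2$, of size $O(K)$, that lie on an ellipse.

We may assume that there are at least five of them. Five points determine the ellipse, so by Cramer's rule it has an equation with integer coefficients $\ll K^{O(1)}$. Completing the square twice maps our points injectively to integer solutions of
\[
x^2+dy^2=n,
\]
where $d$ and $n$ are positive integers $\ll K^{O(1)}$. The field $\mathbb Q(\sqrt{-d})$ has at most six units, and its number of ideals of norm $n$ is at most the number of divisors of $n$. So there are $O(K^\epsilon)$ solutions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{oned}]
The bound \eqref{markov} is Markov's inequality for the polynomial $P'$.

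Let $r$ be the smallest number of the form $2^j\Lambda^{-1/2}$, $j\ge0$, for which $P$ is not $r$-flat. The set $\{x\in I:|P'|\le1/(\Lambda r)\}$ consists of $O(1)$ intervals or points, each of length at most $r$. Its complement splits into $O(1)$ intervals on which $P'$ is monotone and $|\lambda P'|\gg1/r$. We use the trivial bound on the former and the first derivative test on the latter. The integral is thus $O(r\|b\|_{C^1})$. Finally, either $r=\Lambda^{-1/2}$, or $P$ is $(r/2)$-flat.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}]
Give the monomial $x^iy^j$ the weight $ai+bj$. Suppose that every monomial in the Taylor series of $\varphi$ has weight at least $1$. Then, by Taylor's theorem, $\varphi_\rho$ converges in $C^\infty_{\rm loc}$ to the part $\varphi_0$ of weight exactly $1$. By \eqref{scaledet}, $|\det\Hess\varphi|\ll\rho^{2-2\ell}$ on a rectangle of area $\rho^\ell$. If $\ell=1/2$, this contradicts \eqref{sub}. So for each of the choices
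\[
(a,b)=(1/4,1/4),\qquad(a,b)=(1/3,1/6),
\]
some monomial of weight less than $1$ occurs in $\varphi$.

The first choice shows that the cubic part $\varphi^{(3)}$ of $\varphi$ is non-zero. If its Hessian vanishes only at the origin, we take $a=b=1/3$.

Otherwise $\Hess\varphi^{(3)}(k)=0$ for some $k\ne0$. This matrix is the Hessian of the quadratic form $\partial_k\varphi^{(3)}$, so $\partial_k\varphi^{(3)}\equiv0$. After a rotation of the coordinates, $\varphi^{(3)}=c_1x^3$ with $c_1\ne0$. The second choice of weights now shows that at least one of $y^4$, $xy^3$, $y^5$ occurs in $\varphi$. Consider the first in this list that does, with coefficient $c_2\ne0$. Take $a=1/3$, and $b=1/4$, $2/9$ or $1/5$ respectively. All other monomials of $\varphi$ of degree at least four then have weight greater than $1$, and $\varphi_0$ is respectively
\[
c_1x^3+c_2y^4,\qquad c_1x^3+c_2xy^3,\qquad c_1x^3+c_2y^5.
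\]
In each case $a+b>1/2$, and $\Hess\varphi_0$ vanishes only at the origin.
\end{proof}

\end{document}
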